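# A short completeness proof for the equational theory of rational functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojańczyk, Lewandowski and Michno proved that sixteen families of equations axiomatise the rational string-to-string functions. We give a short, self-contained proof of their theorem. It replaces their normal-form and exchange lemmas by one application of the closure of rational relations under composition, together with a calculation with regular expressions. It also shows that the sixteenth axiom follows from the other fifteen.

## 1. Introduction

Rational terms are a combinator syntax for rational functions, obtained in [1] as a fragment of the syntax of [2]. Section 2 recalls the terms and Axioms 1–16 of [1]. We prove the following.

**Theorem.** *For rational terms $f,g:A\to B$, the following are equivalent.*

1. *$f$ and $g$ denote the same function.*
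2. *Their equality follows from Axioms 1–16.*
3. *Their equality follows from Axioms 1–15.*

**Previous work.** The equivalence of the first two statements is the main theorem of Bojańczyk, Lewandowski and Michno [1]. To our knowledge theirs is the only earlier proof. It has three stages.

- It proves completeness for *simple* terms, in mutual recursion with a conjugacy rule, using guarded terms and Axiom 16.
- It factors group-free terms into *lifts* and *drops*. This takes three normal forms, a rank function, and an exchange lemma with a long case analysis.
- It adds groups, using two further kinds of lift and a second exchange lemma.

**What is new.** We derive the conjugacy rule directly and for arbitrary terms. The authors of [1] report that they could not derive it directly. We need no lift–drop factorisation or exchange lemma, and each difficult atomic term is handled by one cancellation argument. The redundancy of Axiom 16 is also new.

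**The proof.** The axioms are sound by inspection, so only the implication from 1 to 3 needs proof. An *arrow* is a term modulo Axioms 1–15. Thus **equality of arrows always means provable equality**. A *surjection* is an arrow whose denotation is surjective. We define a class of *plain* arrows, closed under composition, and prove three facts. Here $f;g$ means first $f$, then $g$.

**Proposition A.** *Plain arrows with the same denotation are equal.*

**Proposition B.** *For every arrow $f$ there is a plain surjection $p$ such that $p;f$ is plain.*

**Proposition C.** *For every plain surjection $p$ there is an arrow $r$ with $r;p=\mathsf{id}$.*

*Proof of the Theorem.* Let $f$ and $g$ have the same denotation. By B, choose a plain surjection $p_1$ with $p_1;f$ plain, and then a plain surjection $p_2$ with $p_2;p_1;g$ plain. Put $p=p_2;p_1$. Then $p;f=p;g$ by A, and so $f=g$ by C. ∎

**External results and credit.** We use three textbook results.

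- Mac Lane's coherence theorem: formal diagrams of associativity and unit isomorphisms commute in a monoidal category [11].
- The language of a regular expression is recognised by a finite automaton [9].
- Rational relations, that is, the subsets of products $\Sigma^*\times\Gamma^*$ defined by regular expressions, are closed under composition [4].

No lemma of [1] is assumed, but we take several ideas from it: simple terms, their comparison by conjugacy, string encodings of types, and precomposition with a surjection. The preorder in Section 2.3 follows the reading of containment as coercion by Henglein and Nielsen [8]. Lemma 4 is modelled on Glushkov's construction [7], and Lemma 7 on the calculus of fractions [5]. Lemmas 8 and 10 are analogues of Conway's group identities [3] and Krob's theorem [10]. The induction in Lemma 9 is the one that Gastin and Krishna [6], following Wilke [13], use for Simon's factorisation forest theorem [12]. All these lemmas are proved below.

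## 2. The axioms and their first consequences

### 2.1 The system of [1]

Types are built from $\mathbf 1$ by $A+B$, $A\times B$ and $A^*$ (lists). Every type denotes a nonempty set. An *alphabet* is a type $\mathbf 1+\dots+\mathbf 1$, and its elements are identified with the coprojections.

Terms are built from atoms by four combinators: $f;g$, $f+g$, $f\times g$ and $\mathsf{map}\,f:A^*\to B^*$. The last is written $f^*$ in [1].

The structural atoms are $\mathsf{id}$, the coprojections $\mathsf{inl},\mathsf{inr}$, the codiagonal $\nabla:A+A\to A$, the projections $\mathsf{fst},\mathsf{snd}$, the units $\mathsf{unitr}:A\to A\times\mathbf 1$ and $\mathsf{unitl}:A\to\mathbf 1\times A$, the associators $\mathsf{assocl},\mathsf{assocr}$ of $\times$, and the maps $\mathsf{distl},\mathsf{distr}$ distributing $\times$ over $+$. The other atoms are

$$
\begin{aligned}
&\mathsf{cons}:\mathbf 1+A\times A^*\to A^*, &&\mathsf{block}:(A+B)^*\to A^*\times(B\times A^*)^*,\\
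&\mathsf{snoc}:\mathbf 1+A^*\times A\to A^*, &&\mathsf{shiftr}:(A\times B)^*\times A\to A\times(B\times A)^*,\\
&\mathsf{concat}:A^{**}\to A^*, &&\mathsf{pref}:(A\times G)^*\to(A\times G)^*,
\end{aligned}
$$

together with $\mathsf{uncons}$, $\mathsf{unsnoc}$ and $\mathsf{shiftl}$ in the opposite directions. The atom $\mathsf{block}$ cuts a list at its $B$-entries, and $\mathsf{shiftr}$ moves brackets. In $\mathsf{pref}$, the alphabet $G$ carries a group structure, and the $i$-th group element is replaced by the product of the first $i$.

Copairing, the empty list, singletons and binary concatenation are defined by

$$
\begin{aligned}
&f\vee g=(f+g);\nabla, &&\eta=\mathsf{unitr};(\mathsf{id}\times\varepsilon);\mathsf{inr};\mathsf{cons},\\
&\varepsilon=\mathsf{inl};\mathsf{cons}, &&\mu=(\mathsf{id}\times\eta);\mathsf{inr};\mathsf{cons};\mathsf{concat}.
\end{aligned}
$$

For $x:X\to C^*$ and $y:Y\to C^*$ we use the notation of regular expressions:

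$$xy=(x\times y);\mu\ :X\times Y\to C^*,\qquad x^*=\mathsf{map}\,x;\mathsf{concat}\ :X^*\to C^*,\qquad x^+=xx^*.$$

These operations bind more tightly than composition. Let $\alpha=\mathsf{inl};\eta$ and $\beta=\mathsf{inr};\eta$, both with codomain $(A+B)^*$. Put

$$
\begin{aligned}
\mathsf{unblock}&=\alpha^*(\beta\alpha^*)^*,\\
\mathsf{unpref}&=\mathsf{map}(\mathsf{repeat});\mathsf{unitl};(1\times\mathsf{id});\mathsf{shiftl};\mathsf{fst};\mathsf{map}(\mathsf{divide}).
\end{aligned}
$$

Here $1$ is the identity of $G$. The terms $\mathsf{repeat}:(a,g)\mapsto((g,a),g)$ and $\mathsf{divide}:(h,(g,a))\mapsto(a,h^{-1}g)$ are built from structural atoms, by cases on the group elements.

The axioms, numbered as in [1], are as follows.

| No. | Content |
|---|---|
| 1, 2 | Terms form a category, and $+$, $\times$, $\mathsf{map}$ are functors. |
| 3 | The atoms are natural in their type parameters. |
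| 4 | The pairs $\mathsf{unitr}/\mathsf{fst}$, $\mathsf{unitl}/\mathsf{snd}$, $\mathsf{assocl}/\mathsf{assocr}$, $\mathsf{cons}/\mathsf{uncons}$, $\mathsf{snoc}/\mathsf{unsnoc}$, $\mathsf{block}/\mathsf{unblock}$, $\mathsf{shiftl}/\mathsf{shiftr}$, $\mathsf{pref}/\mathsf{unpref}$ are mutually inverse. So are $\mathsf{distl}$ and $(\mathsf{inl}\times\mathsf{id})\vee(\mathsf{inr}\times\mathsf{id})$, and symmetrically for $\mathsf{distr}$. |
| 5 | All terms $A\to\mathbf 1$ are equal. We write $!$ for this arrow. |
| 6 | $\mathsf{inl};\nabla=\mathsf{id}=\mathsf{inr};\nabla$ and $\mathsf{inl}\vee\mathsf{inr}=\mathsf{id}$. |
| 7, 8 | Mac Lane's pentagon and triangle hold for $\times$. |
| 9 | $\varepsilon,\eta,\mu$ equal their mirror images defined with $\mathsf{snoc}$. |
| 10, 11 | $(A^*,\mu,\varepsilon)$ is a monoid, and $\mathsf{concat}$ is a monoid homomorphism. |
| 12 | $(\mathsf{map},\eta,\mathsf{concat})$ is a monad. |
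| 13 | $\mathsf{inr};\mathsf{cons}=(\eta\times\mathsf{id});\mu$ and $\mathsf{inr};\mathsf{snoc}=(\mathsf{id}\times\eta);\mu$. |
| 14 | $\varepsilon^*={!};\varepsilon$. |
| 15 | $\mathsf{shiftr};\alpha(\beta\alpha)^*=(\alpha\beta)^*\alpha$. |
| 16 | A certain term that groups a list of binary words into consecutive pairs, followed by flattening, is the identity. We never use this axiom. |

### 2.2 Equations

By Axioms 1–8, $+$ is a coproduct, and $\times$ is a monoidal product that distributes over it. By coherence we omit associativity and unit isomorphisms from the notation. In particular, for $w:\mathbf 1\to C^*$ and $x:X\to C^*$, we regard $wx$ and $xw$ as having domain $X$.

Functoriality gives

$$(f+g);(x\vee y)=(f;x)\vee(g;y),\qquad (f\times g);xy=(f;x)(g;y),\qquad \mathsf{map}\,f;x^*=(f;x)^*. \tag{1}$$

Naturality and Axioms 11 and 12 give $\eta^*=\mathsf{id}$ and $\mathsf{map}\,f=(f;\eta)^*$. For $k:C\to D^*$ they also give the *substitution rule*:

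$$\eta;k^*=k,\quad\text{and postcomposition with }k^*\text{ preserves }\varepsilon,\ \vee,\ \text{product and star.} \tag{2}$$

We use (1), (2) and the monoid laws without comment.

Axioms 9 and 13 give $\mathsf{cons}=\varepsilon\vee\eta\eta^*$ and $\mathsf{snoc}=\varepsilon\vee\eta^*\eta$. Also $\mathsf{concat}=\eta^{**}$. Substituting into these equations, the definition of $\mathsf{unblock}$, and Axiom 15, we obtain

$$\mathsf{cons};x^*=\varepsilon\vee xx^*,\qquad \mathsf{snoc};x^*=\varepsilon\vee x^*x,\qquad \mathsf{concat};x^*=x^{**}, \tag{3}$$

$$\mathsf{unblock};(x\vee y)^*=x^*(yx^*)^*,\qquad \mathsf{shiftr};x(yx)^*=(xy)^*x. \tag{4}$$

At the types $\mathbf 1$ and $Y$, the atom $\mathsf{shiftr}$ is an arrow $Y^*\to Y^*$. Taking $x=\varepsilon$ and $y=\eta$ in (4) shows that this arrow is the identity. Hence

$$w(yw)^*=(wy)^*w\qquad\text{for }w:\mathbf 1\to C^*. \tag{5}$$

An arrow $m$ is *split monic* if $m;r=\mathsf{id}$ for some $r$. Such arrows are closed under the four combinators. Every arrow out of $\mathbf 1$ is split monic. Every type admits an arrow from $\mathbf 1$, so there is an arrow between any two types, and hence coprojections are split monic. So is $\eta$, because $\eta;\mathsf{uncons};(c\vee\mathsf{fst})=\mathsf{id}$ for any $c:\mathbf 1\to A$.

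### 2.3 Inequalities

For arrows $x,y$ into $C^*$, with arbitrary domains, write

$$x\le y\quad\text{if }x=f;y\text{ for some arrow }f,$$

and write $x\sim y$ if $x\le y\le x$. Then $\vee$ is the join, and by (1) product and star are monotone. Up to $\sim$, product is associative, has unit $\varepsilon$, and distributes over $\vee$. Postcomposition with any arrow $C^*\to D^*$ preserves $\le$ and $\vee$.

Since $\mathsf{cons}$, $\mathsf{snoc}$, $\mathsf{unblock}$ and $\mathsf{shiftr}$ are invertible, (3) and (4) give the usual laws

$$
\begin{gathered}
x^*\sim\varepsilon\vee x^+,\qquad x^+\sim x^*x,\qquad x^*\sim x^*x^*\sim x^{**},\\
(xy)^*x\sim x(yx)^*,\qquad (x\vee y)^*\sim x^*(yx^*)^*\sim(x^*y)^*x^*.
\end{gathered}\tag{6}
$$

For the third law, note that $x^*\le x^*x^*\le x^*x^{**}\le x^{**}\le x^*$.

Adjoin a formal least element $0$, with $0\vee x=x\vee0=x$, $0x=x0=0$, $0^*=\varepsilon$ and $0;f=0$. Call the resulting preorder $K(C)$. The laws (6) remain true, since $\varepsilon^*\sim\varepsilon$ by Axiom 14.

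Let $L(x)$ be the image of the denotation of $x$, and let $L(0)=\emptyset$. Then $L$ turns $\vee$, product and star into the corresponding operations on languages, and $L(x)=\emptyset$ only for $x=0$.

## 3. Simple arrows

Let $\Sigma$ be an alphabet. We identify a word with the arrow $\mathbf 1\to\Sigma^*$ that is the product of the singletons of its letters. We identify a homomorphism $\varphi:\Sigma^*\to\Gamma^*$ with the arrow $(\bigvee_a\varphi(a))^*$. Thus (2) applies to $\varphi$, and $w;\varphi=\varphi(w)$.

**Lemma 1 (conjugacy rule).** *Let $x,y:X\to\Sigma^*$ be any arrows, and let $w$ be a word. If $xw=wy$, then $x^*w=wy^*$.*

*Proof.* We move $w$ across the star one letter at a time.

Write $\iota$ for the identity of $\Sigma^*$. By distributivity and the invertibility of $\mathsf{cons}$, the arrows $\varepsilon$ and $b\iota$, for $b\in\Sigma$, exhibit $\Sigma^*$ as a coproduct. Define $\tau:\Sigma^*\to\Sigma^*$ and $\kappa:\Sigma^*\to\Sigma^{**}$ by

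$$\varepsilon;\tau=\varepsilon,\qquad b\iota;\tau=\iota,\qquad\qquad \varepsilon;\kappa=\varepsilon,\qquad b\iota;\kappa=\eta.$$

So $\tau$ takes the tail of a word, and $\kappa$ returns the list containing the tail, if there is one. Since $bz;\tau=z$ for every $z$, words can be cancelled on the left of a product. Using $\mathsf{snoc}$, they can also be cancelled on the right.

Induct on $|w|$. The empty word is trivial, so let $w=aw'$ with $a$ a letter. Put

$$k=x;\kappa,\qquad x'=k;(a\iota)^*,\qquad z=k;(\iota a)^*.$$

By (5), $(a\iota)^*a=a(\iota a)^*$. Precomposing with $k$ and with $k^*$ gives

$$x'a=az,\qquad (x')^*a=az^*.$$

Next, $\iota w;\tau=\kappa;(\iota a)^*w'$, because both sides restrict to $w'$ along $\varepsilon$ and to $\iota w$ along each $b\iota$. Postcomposing $xw=wy$ with $\tau$ therefore gives $zw'=w'y$. Hence

$$x'w=azw'=wy=xw,$$

and so $x'=x$. By induction $z^*w'=w'y^*$. Thus $x^*w=az^*w'=wy^*$. ∎

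The *simple* arrows into $\Sigma^*$ are defined by induction on their domain. In the table, $s$ and $t$ are simple arrows on $A$ and $B$, and $u,v$ are words.

| Domain | $\mathbf 1$ | $A+B$ | $A\times B$ | $A^*$ |
|---|---|---|---|---|
| Simple arrows | $u$ | $s\vee t$ | $st$ | $us^*v$ |

Immediate inductions give three facts.

- If $s$ is simple, so are $usv$ and $s;\varphi$, for all words $u,v$ and homomorphisms $\varphi$.
- On every domain, ${!};\varepsilon$ is simple. The list case is Axiom 14. Hence ${!};u$ is simple for every word $u$.
- Every simple arrow is $\sim$ to an *elementary* one, meaning one built from letters and $\varepsilon$ by $\vee$, product and star, with no unit isomorphisms omitted.

**Lemma 2.** *Simple arrows $s,t:X\to\Sigma^*$ with the same denotation are equal.*

*Proof.* Induct on $X$. The cases $\mathbf 1$ and $A+B$ are immediate.

On $A\times B$, write $s=s_1s_2$ and $t=t_1t_2$. For elements $a,b$, the number

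$$|s_1(a)|-|t_1(a)|=|t_2(b)|-|s_2(b)|$$

depends on neither $a$ nor $b$. By symmetry assume it is nonnegative. Then $s_1(a)=t_1(a)w$ and $ws_2(b)=t_2(b)$ for a word $w$. The first equation shows that $w$ does not depend on $b$, and the second that it does not depend on $a$. By induction $s_1=t_1w$ and $ws_2=t_2$. So $s=t_1ws_2=t$.

On $A^*$, write $s=us_1^*v$ and $t=u't_1^*v'$. The empty input gives $uv=u'v'$, so by symmetry $u'=uw$ and $v=wv'$ for some word $w$. Singleton inputs show that $s_1w$ and $wt_1$ have the same denotation. They are equal by induction, and Lemma 1 gives $s=us_1^*wv'=uwt_1^*v'=t$. ∎

## 4. Encoding and parsing

For each type $A$, define an alphabet $\Sigma_A$ and a simple arrow $e_A:A\to\Sigma_A^*$ by

$$e_{\mathbf 1}=c,\qquad e_{A+B}=e_A\vee\#e_B,\qquad e_{A\times B}=e_A\#e_B,\qquad e_{A^*}=c\#(e_A\#)^*d.$$

At each step the letters $c,d,\#$ are fresh, and the alphabets of the two subtypes are made disjoint. We pass to larger alphabets silently, along the inclusion homomorphisms, which are split monic.

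**Lemma 3.**

*(a) Every simple arrow $s$ on $A$ equals $e_A;\varphi$ for a homomorphism $\varphi$. If $s$ is elementary, $\varphi$ can be chosen to send each letter to a letter or to $\varepsilon$.*

*(b) $e_A$ is split monic.*

*Proof.* (a) Send every marker $\#$ to $\varepsilon$, and the letters $c,d$ to the words in the corresponding places of $s$.

(b) Induct on the type. The case $\mathbf 1$ is clear. Otherwise write the alphabet as $\Gamma+\{\#\}$, where $\#$ is the newest marker, and let $j$ be the inclusion of $\Gamma^*$. The arrow $\mathsf{unblock}=j(\#j)^*$ is invertible. By (3), (5) and distributivity, so is

$$\Phi=j\vee j\#(j\#)^*j\ :\ \Gamma^*+\Gamma^*\times\Gamma^{**}\times\Gamma^*\to(\Gamma+\{\#\})^*.$$

Each encoding is now a composite of split monic arrows:

$$
\begin{aligned}
e_{A+B}&=(e_A+(\varepsilon\times\varepsilon\times e_B));\Phi,\\
e_{A\times B}&=(e_A\times\varepsilon\times e_B);\mathsf{inr};\Phi,\\
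e_{A^*}&=(c\times\mathsf{map}\,e_A\times d);\mathsf{inr};\Phi. \qquad ∎
\end{aligned}
$$

Fix a letter $\#$. A word containing it can be written uniquely as $w_0\#w_1\#\cdots\#w_n$, with $n\ge1$ and no $\#$ in any $w_i$. Call $w_0$ its *first block*, $w_n$ its *last block*, and the other $w_i$ its *inner blocks*.

**Lemma 4.** *For every simple $s$ there are $N,P,Q,R$, each simple or $0$, such that*

$$s\le N\vee P\#(Q\#)^*R.$$

*Here $L(N)$ is the set of words of $L(s)$ without $\#$, and $L(P),L(Q),L(R)$ are the sets of first, inner and last blocks of the other words of $L(s)$.*

*Proof.* We may assume that $s$ is elementary. Define the four elements recursively.

| $s$ | $N$ | $P$ | $Q$ | $R$ |
|---|---|---|---|---|
| $\varepsilon$, or a letter other than $\#$ | $s$ | $0$ | $0$ | $0$ |
| $\#$ | $0$ | $\varepsilon$ | $0$ | $\varepsilon$ |
| $s_1\vee s_2$ | $N_1\vee N_2$ | $P_1\vee P_2$ | $Q_1\vee Q_2$ | $R_1\vee R_2$ |
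| $s_1s_2$ | $N_1N_2$ | $P_1\vee N_1P_2$ | $Q_1\vee R_1P_2\vee Q_2$ | $R_1N_2\vee R_2$ |
| $s_1^*$ | $N_1^*$ | $N_1^*P_1$ | $Q_1\vee R_1N_1^*P_1$ | $R_1N_1^*$ |

The languages are as claimed, since each $L(s_i)$ is nonempty.

Put $T=\#(Q\#)^*$. From $QT\le(Q\#)^*$ and (6) we get $TQT\le T(QT)^*\le T$. By induction $s_i\le N_i\vee P_iTR_i$. The inequality is now clear in the first three rows. For the last two, (6) gives

$$
\begin{aligned}
s_1s_2&\le N_1N_2\vee N_1P_2TR_2\vee P_1TR_1N_2\vee P_1T(R_1P_2)TR_2\le N\vee PTR,\\
s_1^*&\le N(P_1TR_1N)^*\sim N\vee NP_1T(R_1NP_1T)^*R_1N\le N\vee PTR. \qquad ∎
\end{aligned}
$$

**Lemma 5 (parsing).** *Let $s$ be simple, over an alphabet containing $\Sigma_X$. If $L(s)\subseteq L(e_X)$, then $s\le e_X$.*

*Proof.* If $t$ is simple and $L(t)=\{w\}$, then $t={!};w\le w$ by Lemma 2. This settles $X=\mathbf 1$.

For the other types, apply Lemma 4 to the newest marker of $e_X$. The description of the four languages, the preceding remark and induction on the type give the following bounds.

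| $X$ | $N\le$ | $P\le$ | $Q\le$ | $R\le$ |
|---|---|---|---|---|
| $A+B$ | $e_A$ | $\varepsilon$ | $0$ | $e_B$ |
| $A\times B$ | $0$ | $e_A$ | $0$ | $e_B$ |
| $A^*$ | $0$ | $c$ | $e_A$ | $d$ |

In each case $s\le N\vee P\#(Q\#)^*R\le e_X$. ∎

## 5. Plain arrows: Propositions A and B

An arrow $f:A\to B$ is **plain** if $f;s$ is simple for every simple arrow $s$ on $B$. By Lemma 3(a), this holds exactly when $f;e_B$ is simple.

*Proof of Proposition A.* If $f,g:A\to B$ are plain and have the same denotation, then $f;e_B=g;e_B$ by Lemma 2. Cancel $e_B$ by Lemma 3(b). ∎

**Lemma 6.** *Plain arrows are closed under the four combinators. They include $\mathsf{cons}$, $\mathsf{snoc}$, $\mathsf{concat}$, and all structural atoms other than $\mathsf{distl}$ and $\mathsf{distr}$.*

*Proof.* Closure follows from (1). The coproduct laws handle $\mathsf{inl}$, $\mathsf{inr}$ and $\nabla$. The monoid laws handle the units and associators. They also give $\mathsf{fst};s=s\,({!};\varepsilon)$ and $\mathsf{snd};s=({!};\varepsilon)\,s$. The three list atoms are handled by (3). ∎

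In particular $\varepsilon$, $\eta$ and $\mu$ are plain, and plain arrows are closed under $\vee$, product and star.

**Lemma 7.** *Let $u:X\to B$ and $v:Y\to B$ be plain, with the image of $u$ contained in the image of $v$. Then there are a plain surjection $a:Z\to X$ and a plain arrow $b:Z\to Y$ with $a;u=b;v$.*

*Proof.* The nonempty rational relations are exactly the sets $\{(s(z),t(z)):z\in Z\}$, where $s$ and $t$ are simple arrows on a common type $Z$. Indeed, $\mathbf 1$ corresponds to a single pair of words, and the three type constructors correspond to union, product and star.

So the relations $\{(e_X(x),e_B(u(x))):x\in X\}$ and $\{(e_B(v(y)),e_Y(y)):y\in Y\}$ are rational. Since $e_B$ is injective, their composite is

$$\{(e_X(x),e_Y(y)):u(x)=v(y)\}.$$

This relation is rational and nonempty, so it is given by simple arrows $s,t$ on some type $Z$. By Lemma 5, $s=a;e_X$ and $t=b;e_Y$ for some arrows $a,b$. These are plain because $s$ and $t$ are simple.

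The pairs $(a(z),b(z))$ are exactly the pairs $(x,y)$ with $u(x)=v(y)$. Hence $a$ is surjective, and $a;u=b;v$ by Proposition A. ∎

*Proof of Proposition B.* Call $f$ a *fraction* if $p;f$ is plain for some plain surjection $p$, its *denominator*. Plain arrows are fractions. We show that all arrows are.

*Functors.* If $f,g$ have denominators $p,q$, then $f+g$, $f\times g$ and $\mathsf{map}\,f$ have denominators $p+q$, $p\times q$ and $\mathsf{map}\,p$.

*Composition.* Let $f,g$ be composable, with denominators $p,q$. Lemma 7, applied to $p;f$ and $q$, gives $a;p;f=b;q$. Then $a;p;f;g=b;q;g$ is plain, so $a;p$ is a denominator of $f;g$.

*Cancellation.* Suppose that $m$ is split monic, and that $f;m$ and $m$ have denominators $p$ and $q$. Lemma 7, applied to $p;f;m$ and $q;m$, gives $a;p;f;m=b;q;m$. Then $a;p;f=b;q$ is plain, so $f$ is a fraction. In particular, the inverse of an invertible fraction is a fraction.

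*Atoms.* It remains to treat the atoms missing from Lemma 6.

- $\mathsf{distl}$, $\mathsf{distr}$, $\mathsf{uncons}$, $\mathsf{unsnoc}$ and $\mathsf{block}$ are inverses of plain arrows.
- The arrow $m=\alpha(\beta\alpha)^*=(\eta\times\mathsf{map}(\mathsf{id}\times\eta));\mathsf{unblock}$ is plain and split monic. By Axiom 15, $\mathsf{shiftr};m$ is plain. So $\mathsf{shiftr}$ is a fraction, and so is its inverse $\mathsf{shiftl}$.
- $\mathsf{unpref}$ is built from atoms already treated, so it is a fraction. So is its inverse $\mathsf{pref}$. ∎

## 6. Plain surjections split: Proposition C

We extend Lemma 5 from $e_X$ to arbitrary simple arrows. The main step is to sort the outputs of an arrow by their values in a finite monoid.

An *ideal* of $K(\Sigma)$ is a downward closed subset that contains $0$ and is closed under $\vee$. A *grading* by a finite semigroup $S$ is a family of ideals $I_m\ne\{0\}$, for $m\in S$, such that

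$$I_mI_n\subseteq I_{mn},\qquad\qquad x\in I_m\text{ and }m^2=m\ \Longrightarrow\ x^+\in I_m.$$

For $U\subseteq S$, let $I_U$ be the ideal generated by the $I_m$ with $m\in U$. By distributivity, $I_UI_V\subseteq I_{UV}$.

**Lemma 8.** *For a grading by a finite group $G$, if $x\in I_G$ then $x^+\in I_G$.*

*Proof.* We have $x\le\bigvee_g x_g$ for some nonzero $x_g\in I_g$. Let $A$ be the coproduct of their domains. Precomposing $x_g$ with a retraction of $A$ onto its domain gives a $\sim$-equivalent arrow. So we may assume that every $x_g$ has domain $A$. Put

$$z_g=(\mathsf{id}\times g);\eta\ :\ A\to(A\times G)^*.$$

We use regular expressions for paths in the complete directed graph on $G$, with loops. An edge $(h,g)$ is a *path expression* from $h$ to $g$. Further path expressions are $E\vee F$ when $E$ and $F$ have the same endpoints, $EF$ when $F$ starts where $E$ ends, and $E^+$ when $E$ ends where it starts.

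Given a family of arrows $y_{hg}:A\to C^*$, write $E[y_{hg}]$ for the arrow obtained by replacing each edge $(h,g)$ with $y_{hg}$. Its domain depends only on $E$ and $A$.

*Step 1. For every $H\subseteq G$ there are path expressions $E_{pq}$ from $p\in G$ to $q\in H$ such that, with $z=\bigvee_{g\in H}z_g$,*

$$z^+\le\bigvee_{q\in H}E_{pq}[z_g]\qquad\text{for every }p\in G.$$

This is trivial for $H=\emptyset$. To add an element $k$ to $H$, note that (6) gives

$$(z\vee z_k)^+\sim(z^*z_k)^*z^*(z\vee z_k)\sim z^+\vee(z^*z_k)^+\vee(z^*z_k)^+z^+.$$

Put $F_p=(p,k)\vee\bigvee_{q\in H}E_{pq}\,(q,k)$. Then $z^*z_k\le F_p[z_g]$ for every $p$. So the following expressions work for $H\cup\{k\}$:

$$E'_{pk}=F_p\vee F_pF_k^+,\qquad E'_{pq}=E_{pq}\vee E'_{pk}E_{kq}\quad(q\in H).$$

*Step 2. If $E$ is a path expression from $1$ to $q$, or if $E=\varepsilon$ and $q=1$, then*

$$E[z_g];\mathsf{unpref}=E[z_{h^{-1}g}].$$

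Put $u=E[(g\times\mathsf{id}\times g);\eta]$ and $v=E[(h\times g\times\mathsf{id});\eta]$. By substitution and the case definitions of $\mathsf{repeat}$ and $\mathsf{divide}$,

$$E[z_g];\mathsf{map}(\mathsf{repeat})=u,\qquad v;\mathsf{map}(\mathsf{divide})=E[z_{h^{-1}g}].$$

Take $\alpha,\beta$ at the types $G$ and $G\times A$. The arrows $(1\times u);\alpha(\beta\alpha)^*$ and $(v\times q);(\alpha\beta)^*\alpha$ are plain by Lemma 6. An input determines a path $1=g_0,g_1,\dots,g_n=q$ and elements $a_1,\dots,a_n$ of $A$. On it, both arrows output the list

$$g_0,\ (g_1,a_1),\ g_1,\ \dots,\ (g_n,a_n),\ g_n.$$

So they are equal by Proposition A. Apply Axiom 15 and cancel the split monic arrow $\alpha(\beta\alpha)^*$. This gives $1\times u=(v\times q);\mathsf{shiftr}$, and hence $(1\times u);\mathsf{shiftl};\mathsf{fst}=v$. Step 2 now follows from the definition of $\mathsf{unpref}$.

*Step 3.* By distributivity, the arrows $\mathsf{id}\times g$ exhibit $A\times G$ as a coproduct. So $\eta\sim\bigvee_g z_g$, and Step 1 with $H=G$ gives

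$$\mathsf{id}=\eta^*\le\varepsilon\vee\bigvee_qE_{1q}[z_g]. \tag{7}$$

Define $\xi:A\times G\to\Sigma^*$ by $(\mathsf{id}\times g);\xi=x_g$. Then $x\le\xi$ and $z_g;\xi^*=x_g$. We obtain

$$x^*\le\xi^*=\mathsf{pref};\mathsf{unpref};\xi^*\le\mathsf{unpref};\xi^*\le\varepsilon\vee\bigvee_qE_{1q}[x_{h^{-1}g}].$$

The last inequality is (7) postcomposed with $\mathsf{unpref};\xi^*$, using Step 2.

By induction on a path expression $E$ from $p$ to $q$, the grading conditions give $E[x_{h^{-1}g}]\in I_{p^{-1}q}$. So $x^*\le\varepsilon\vee y$ for some $y\in I_G$, and $x^+\le x\vee xy\in I_G$. ∎

One consequence is that, for all $x\in K(\Sigma)$ and $n\ge1$,

$$x^*\le\bigvee_{0\le i<n}x^i(x^n)^*. \tag{8}$$

This is trivial for $x=0$. Otherwise (6) gives $(x^n)^*x\sim x(x^n)^*$, so the ideals $\{y:y\le x^i(x^n)^*\}$, for $0\le i<n$, form a grading by $\mathbb Z/n$. One of them contains $x$, and Lemma 8 applies.

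For a subset $U$ of a monoid, write $U^+$ and $U^*$ for the subsemigroup and submonoid that it generates.

**Lemma 9.** *Consider a grading by a finite monoid, with $\varepsilon\in I_1$. If $x\in I_U$, then $x^*\in I_{U^*}$ and $x^+\in I_{U^+}$.*

*Proof.* Each conclusion implies the other. Put $S=U^+$ and induct lexicographically on $(|S|,|U|)$.

If $U$ is empty, then $x=0$. If $U=\{c\}$, choose $n\ge1$ with $c^n$ idempotent. Then $(x^n)^+\in I_{c^n}$, and (8) gives the claim. If $S$ is a group, apply Lemma 8 to the grading restricted to $S$.

In the remaining case $|U|\ge2$, and some $c\in U$ has $Sc\ne S$ or $cS\ne S$. Indeed, otherwise $Sm=S=mS$ for all $m\in S$, and $S$ would be a group. Write $x\le y\vee z$ with $y\in I_{U\setminus\{c\}}$ and $z\in I_c$. The induction hypothesis applies to $y$ and $z$.

Suppose $Sc\ne S$. By (6),

$$(y\vee z)^*\sim z^*(y\vee yz^+)^*\sim z^*(y^+z^+)^*y^*.$$

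Now $y^+z^+\in I_{Sc}$, and $Sc$ is a proper subsemigroup of $S$. So the induction hypothesis applies to $y^+z^+$ too, and all three factors on the right lie in $I_{U^*}$.

If $cS\ne S$, exchange $y$ and $z$ in the display and use $z^+y^+\in I_{cS}$. ∎

**Lemma 10.** *If $s,t$ are simple arrows into $\Sigma^*$ and $L(s)\subseteq L(t)$, then $s\le t$.*

*Proof.* We may assume that $t$ is elementary, with domain $Y$. By Lemma 3(a), $t=e_Y;\varphi$, where $\varphi$ sends each letter to a letter or to $\varepsilon$.

Take a finite automaton for $L(e_Y)$. Let $L_{pq}$ be the set of labels of paths from state $p$ to state $q$. For $w\in\Sigma^*$ put

$$\theta(w)=\{(p,q):w\in\varphi(L_{pq})\}.$$

The condition on $\varphi$ ensures that $\theta(ww')$ is the relational composite $\theta(w)\theta(w')$. So $\theta$ is a homomorphism onto a finite monoid $M$ of relations, with identity $\theta(\varepsilon)$.

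Let $J_{pq}$ be the set of $x\in K(\Sigma)$ such that $x\le r;\varphi$ for some $r$ that is simple or $0$ and has $L(r)\subseteq L_{pq}$. By substitution, $J_{pq}$ is an ideal, $J_{pk}J_{kq}\subseteq J_{pq}$, and $J_{kk}$ is closed under star. For $m\in M$ define

$$I_m=\bigcap_{(p,q)\in m}J_{pq}.$$

We check that this is a grading. Clearly $I_mI_n\subseteq I_{mn}$. Every word $w$ lies in $I_{\theta(w)}$, so $I_m\neq\{0\}$ and $\varepsilon\in I_1$. Finally, let $m$ be idempotent, $x\in I_m$ and $(p,q)\in m$. The relation $m$ contains arbitrarily long paths from $p$ to $q$. A repeated state $k$ on such a path satisfies $(p,k),(k,k),(k,q)\in m$. Hence

$$x^+\sim x\vee xx^*x\in J_{pq}.$$

Induction on the simple arrow $s$ now gives $s\in I_{\theta(L(s))}$. Words, joins and products are immediate, and the star case is Lemma 9.

Since $L(s)\subseteq\varphi(L(e_Y))$, every $m\in\theta(L(s))$ contains a pair $(p,q)$ with $p$ initial and $q$ final. For this pair $L_{pq}\subseteq L(e_Y)$. By Lemma 5, every element of $J_{pq}$, and hence of $I_m$, lies below $e_Y;\varphi=t$. Therefore $s\le t$. ∎

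*Proof of Proposition C.* Let $p:X\to A$ be a plain surjection. The arrows $e_A$ and $p;e_A$ are simple and have the same image. By Lemma 10, $e_A=r;p;e_A$ for some arrow $r$. Cancelling $e_A$ gives $r;p=\mathsf{id}$. ∎

This completes the proof of the Theorem. Axiom 16 is sound and was never used, so it is derivable from Axioms 1–15.
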